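# A short proof that graphs of low highway dimension embed into graphs of low treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldmann, Fung, Könemann and Post proved that graphs of constant highway dimension embed, with expected distortion $1+\varepsilon$, into graphs whose treewidth is polylogarithmic in the aspect ratio. We give a short, self-contained proof. The embedding is a single recursion that uses a greedy net, a maximal matching and a random partition. The only structural fact needed is that a connected subgraph with short edges is doubling at all larger scales. The proof gives a smaller width and does not need the "positive violation" hypothesis. It also extends to a more general definition of highway dimension, for which the question was left open.

## 1. Introduction

Let $G=(V,E)$ be a connected graph with positive edge lengths and $n\ge2$ vertices. Distances $d(u,v)$, shortest paths and balls $B(x,r)=\{v:d(x,v)\le r\}$ **always refer to $G$**, even when we discuss a subgraph. The aspect ratio $\alpha$ is the largest distance divided by the smallest positive distance. We write $\log$ for $\log_2$.

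The graph has *highway dimension at most $k$ with violation $\lambda\ge0$* if, for all $x\in V$ and $r>0$, at most $k$ vertices suffice to hit all shortest paths of length more than $r$ that lie in $B(x,(4+\lambda)r)$. The case $\lambda=0$ is the original definition of Abraham et al. [1]. For every $\lambda\ge 0$ the definition implies:

> **(HD)** For all $x\in V$ and $r>0$, some set of at most $k$ vertices hits all shortest paths of length more than $r$ that lie in $B(x,4r)$.

We call these vertices the *hubs for $(x,r)$*.

### Previous work

Feldmann, Fung, Könemann and Post [11] proved that if $\lambda>0$, then $G$ has a polynomial-time computable probabilistic embedding with expected distortion $1+\varepsilon$ and treewidth

$$(\log\alpha)^{O\left(\log^2\left(\frac{k}{\varepsilon\lambda}\right)/\lambda\right)}.\tag{1}$$

Their proof computes sparse shortest path covers and uses them to decompose $G$ into "towns" and "sprawl". It then shifts the "core hubs" of each town to obtain a doubling metric, applies Talwar's embedding [14] to representatives of these hubs, and glues the resulting tree decompositions together.

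To my knowledge, this is the only earlier proof. Becker, Klein and Saulpic [5] and Feldmann and Saulpic [12] build on its town decomposition. Feldmann and Filtser [10] redevelop towns and sprawl for a relaxed definition, and obtain a PTAS for TSP, padded decompositions and tree covers. For highway dimension $1$, Disser, Feldmann, Klimm and Könemann [8] show that the edges lying on shortest paths already form a graph of treewidth $O(\log\alpha)$. The embeddings known for minor-free graphs [7, 13] do not apply, because weighted cliques can have highway dimension $1$.

### Result

**Theorem 1.** *There is a randomized polynomial-time algorithm that, given $G$ and $\varepsilon\in(0,1]$, outputs a weighted graph $H$ on $V$ and a path decomposition of $H$ with the following properties.*

1. *For all $u,v\in V$, we always have $d_H(u,v)\ge d(u,v)$, and $\mathbb E[d_H(u,v)]\le(1+\varepsilon)\,d(u,v)$.*
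2. *If $G$ satisfies (HD) with $k\ge2$, then the width is always at most*
$$L\left(\frac{80\,L\log k}{\varepsilon}\right)^{4\log k},\qquad\text{where } L=\lfloor\log_{8/7}\alpha\rfloor+1 .$$

This contains the theorem of [11]. A path decomposition is a tree decomposition, and we may replace $k$ by $\max\{k,2\}$ and $\varepsilon$ by $\min\{\varepsilon,1\}$. Read the logarithms in asymptotic bounds as being at least $2$. Then
$$80L\log k/\varepsilon\le(\log\alpha)^{O(\log(k/\varepsilon))},$$
so our width is at most $(\log\alpha)^{O(\log^2(k/\varepsilon))}$. This is within (1), where $\lambda$ and $\varepsilon$ are bounded above ([11] assumes $\lambda\le4$ and $\varepsilon\le2$).

The main contribution is the proof, in Sections 2–4, which uses no external result. The statement is also stronger in three ways.

- It allows $\lambda=0$.
- The exponent is $O(\log k)$, independent of $\varepsilon$ and $\lambda$.
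- It extends, with the same bound, to the more general highway dimension of [2] (Section 5). This answers a question from the conclusion of [11].

### Idea and credit

We delete edges from longest to shortest and recurse on *connected components*. In a component with short edges, a walk cannot jump over a distance scale. So at every scale between the edge lengths and the radius of the component, every vertex starts a shortest path of about that length, and is therefore near a hub. Vertices that are far from all hubs, which are the reason for towns in [11], do not occur.

Several ingredients are borrowed. Components of short edges were used in [8] for highway dimension $1$. Hubs serve as centres of covering balls in [3] and [11]. Random hierarchies with portals go back to Arora [4] and Talwar [14], and rerouting each cut edge through a portal is as in [7]. The random partition is that of Călinescu, Karloff and Rabani [6] (see also [9]), whose analysis we repeat in Lemma 2.

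## 2. The algorithm

Scale the lengths so that the smallest positive distance is $1$ and the largest is $\alpha$. Let $G_0$ be the spanning subgraph formed by the edges $uv$ of length exactly $d(u,v)$. Every edge of $G_0$ is a shortest path with length in $[1,\alpha]$, and every shortest path of $G$ lies in $G_0$. Put
$$T=10L/\varepsilon\ \ge\ 10 .$$

A *piece* is a pair $(C,\ell)$, where $C$ is a connected subgraph of $G_0$ whose edges all have length at most $\ell$. An edge of the piece is *long* if its length exceeds $\frac78\ell$.

Start with the edgeless graph $H$ on $V$, and process the piece $(G_0,\alpha)$ as follows.

> **Processing $(C,\ell)$.** If $C$ is a single vertex, declare that vertex its only *portal* and stop. Otherwise:
>
> 1. **Portals.** Choose a maximal set $N\subseteq V(C)$ with pairwise distances greater than $5\ell$, and a maximal matching $M$ of long edges of $C$. The portals of the piece are the vertices of $N\cup V(M)$. For each portal $p$ and each other vertex $v$ of $C$, add to $H$ the edge $pv$ with length $d(p,v)$.
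>
> 2. **Cut.** Let $\eta=1+\frac12+\dots+\frac1{|N|}$. Independently choose a uniform radius $\rho\in[5\ell,(5+T\eta)\ell]$ and a uniformly random order of $N$. Assign each vertex of $C$ to the first point of $N$ within distance $\rho$ of it. An edge of $C$ is *cut* if its ends are assigned to different points.
>
> 3. **Recurse.** Delete all long edges and all cut edges from $C$. Process $(C',\frac78\ell)$ for each connected component $C'$ of what remains.

By maximality, every vertex of $C$ is within $5\ell$ of $N$, so step 2 assigns every vertex.

The pieces at depth $i$ of the recursion are vertex-disjoint and have $\ell=\ell_i:=(7/8)^i\alpha$. Since $\ell_L<1$, pieces with more than one vertex occur only at depths $0,\dots,L-1$. The leaves of the recursion tree are the $n$ single vertices.

There are thus at most $n(L+1)$ pieces, and $L$ is polynomial in the input length. The sets $N$ and $M$ are found greedily. Only the position of $\rho$ among the at most $n^2$ distances has to be sampled. Hence the algorithm runs in polynomial time. It computes no hubs and does not need to know $k$.

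## 3. Distortion

This section holds for every graph $G$.

**Lemma 2.** *When $(C,\ell)$ is processed, each edge $uv$ of $C$ is cut with probability at most $d(u,v)/(T\ell)$.*

*Proof.* Number the points of $N$ as $p_1,p_2,\dots$ by nondecreasing distance from the set $\{u,v\}$. Suppose $uv$ is cut. Let $p_j$ be the first point in the random order whose $\rho$-ball meets $\{u,v\}$. Then two things happen.

- The ball contains exactly one of $u,v$, since otherwise both would be assigned to $p_j$. So $\rho$ lies between $d(p_j,u)$ and $d(p_j,v)$, in an interval of length at most $d(u,v)$.
- The point $p_j$ precedes $p_1,\dots,p_{j-1}$ in the random order, since their $\rho$-balls also meet $\{u,v\}$.

For fixed $j$, the condition on $\rho$ has probability at most $d(u,v)/(T\eta\ell)$. The condition on the order is independent of it and has probability $1/j$. Summing over $j$ proves the lemma. ∎

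**Proof of Theorem 1, part 1.** Each edge of $H$ is as long as the distance between its ends in $G$, so $d_H\ge d$.

Fix an edge $uv$ of $G_0$. It is deleted in exactly one piece, say at depth $i$. If it is long in that piece, then $u$ or $v$ is a portal by the maximality of $M$, so $d_H(u,v)=d(u,v)$. Otherwise it is cut. Take $p\in N$ with $d(u,p)\le5\ell_i$. Since $p$ is joined to all other vertices of the piece,
$$d_H(u,v)\le d(u,p)+d(p,v)\le d(u,v)+10\ell_i .$$

Conditioned on any outcome of the earlier depths, Lemma 2 bounds the probability that $uv$ is cut at depth $i$ by $d(u,v)/(T\ell_i)$. Therefore
$$\mathbb E[d_H(u,v)]\le d(u,v)+\sum_{i=0}^{L-1}10\ell_i\cdot\frac{d(u,v)}{T\ell_i}=(1+\varepsilon)\,d(u,v).$$
For an arbitrary pair of vertices, sum this inequality over the edges of a shortest path between them. ∎

## 4. Width

Assume (HD) with $k\ge2$. The key fact is the following.

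**Lemma 3 (halving).** *Let $C$ be a connected subgraph of $G$ whose edges have length at most $\ell$. For every $x\in V$ and $s>0$, the set $V(C)\cap B(x,2\ell+2s)$ can be covered by at most $k$ balls of radius $2\ell+s$.*

*Proof.* Let $r=\ell+s$, so that the given ball is $B(x,2r)$. If $V(C)$ lies in some ball of radius $r$, one ball suffices.

Otherwise, take any $v\in V(C)\cap B(x,2r)$. Some vertex of $C$ is farther than $r$ from $v$. Follow a path in $C$ from $v$ to that vertex, and let $u'u$ be the first edge with $d(v,u)>r$. Then $d(v,u')\le r$, so
$$r<d(v,u)\le r+\ell\le 2r .$$
A shortest $v$–$u$ path therefore has length more than $r$ and lies in $B(x,4r)$. It contains a hub $h$ for $(x,r)$, and $d(v,h)\le r+\ell=2\ell+s$. So the balls of radius $2\ell+s$ around the hubs for $(x,r)$ form the required cover. ∎

Set
$$D=2\log k\ge 2,\qquad t=(4TD)^2\ge 2^7 .$$
Call a piece $(C,\ell)$ *small* if $V(C)$ lies in a ball of radius $t\ell$.

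**Lemma 4.** *A small piece has at most $t^D$ portals.*

*Proof.* Let $j=\lceil\log t\rceil+1$, so that $V(C)$ lies in a ball of radius $2\ell+2^{j-1}\ell$. After $j$ rounds of Lemma 3, it is covered by at most $k^j$ balls of radius $\frac52\ell$.

Consider one of these balls, $B(x,\frac52\ell)$. It contains at most one point of $N$. A long edge with an end in it is a shortest path of length more than $\frac78\ell$ that lies in $B(x,\frac72\ell)=B(x,4\cdot\frac78\ell)$. Such an edge contains a hub for $(x,\frac78\ell)$. The edges of $M$ are disjoint, so at most $k$ of them meet $B(x,\frac52\ell)$.

Since $j+5\le\log t+7\le2\log t$, the number of portals is at most
$$k^j(1+2k)\le k^{j+5}\le k^{2\log t}=t^D.\qquad∎$$

**Lemma 5.** *Every piece processed by the algorithm is small.*

*Proof.* The first piece $(G_0,\alpha)$ is small. Suppose $(C,\ell)$ is small and has more than one vertex. Then $|N|\le t^D$ by Lemma 4. Using $\ln t\le2(\sqrt t-1)$, we get
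$$\eta\le1+D\ln t\le2D\sqrt t .$$
Each child $C'$ is connected and has no cut edge, so all its vertices are assigned to the same point of $N$. As $T\eta\ge10$, it lies in a ball of radius
$$\rho\le(5+T\eta)\ell\le\tfrac32T\eta\,\ell\le3TD\sqrt t\,\ell=\tfrac34t\ell\le t\cdot\tfrac78\ell .$$
So $(C',\frac78\ell)$ is small. ∎

**Proof of Theorem 1, part 2.** Order $V$ as the leaves of the recursion tree from left to right. The vertex set of each piece is then an interval. Let the bag $X_v$ consist of the portals of all pieces that contain $v$. In particular $v\in X_v$, because $v$ is the portal of its own leaf. In this order the bags form a path decomposition of $H$:

- An edge $pv$ added in step 1 has both ends in $X_v$.
- A vertex $p$ is a portal only of pieces that contain it, and these pieces are nested. So $\{v:p\in X_v\}$ is the vertex set of the topmost piece with portal $p$, which is an interval.

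Each vertex lies in at most $L$ pieces besides its leaf. By Lemmas 4 and 5, $|X_v|\le Lt^D+1$. The width is therefore at most
$$Lt^D=L\,(80L\log k/\varepsilon)^{4\log k}.\qquad∎$$

This completes the proof of Theorem 1, and hence of the theorem of [11].

## 5. A more general highway dimension

Abraham et al. [2] use the following condition, which is implied by (HD).

> **(HD′)** For all $x\in V$ and $r>0$, some set of at most $k$ vertices hits all shortest paths that have length in $(r,2r]$ and meet $B(x,2r)$.

Feldmann et al. [11] show that a key lemma of theirs fails under (HD′), and ask whether the embedding still exists. It does.

**Theorem 6.** *Theorem 1 holds with (HD′) in place of (HD), with the same algorithm and the same bound.*

*Proof.* Hubs now refer to (HD′). Lemma 3 remains valid, because the path in its proof starts in $B(x,2r)$ and has length in $(r,2r]$. The only other use of (HD) was to count the edges of $M$ that meet a ball $B(x,\frac52\ell)$ in Lemma 4. We redo this count, in units where $\ell=1$.

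We claim that $V(C)\cap B(x,\frac52)$ can be covered by at most $k+k^2$ balls of radius $\frac74$. This is clear if $V(C)$ lies in a ball of radius $\frac54$. Otherwise, take as centres the hubs $h$ for $(x,\frac54)$ and, for each such $h$, the hubs for $(h,\frac34)$.

Let $v\in V(C)\cap B(x,\frac52)$. Choose $u',u,h$ as in the proof of Lemma 3, with $s=\frac14$. Thus $h$ is a hub for $(x,\frac54)$ on a shortest $v$–$u$ path, and
$$d(v,u')\le\tfrac54,\qquad d(u',u)\le1,\qquad d(v,u)\le\tfrac94 .$$
If $d(v,h)\le\frac74$, then $v$ is covered. Otherwise $d(v,u)>\frac74$ and $d(h,u)<\frac12$, which give
$$d(v,u')>\tfrac34\qquad\text{and}\qquad d(h,u')<\tfrac32 .$$
A shortest $v$–$u'$ path then has length in $(\frac34,\frac32]$ and meets $B(h,\frac32)$. So it contains a hub for $(h,\frac34)$, and this hub is within $\frac54$ of $v$. This proves the claim.

Long edges are shortest paths with length in $(\frac78,\frac74]$. By (HD′) with $r=\frac78$, at most $k$ edges of $M$ meet any ball of radius $\frac74$. Hence at most $k(k+k^2)$ of them meet $B(x,\frac52)$. The portal count in Lemma 4 becomes
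$$k^j(1+2k^2+2k^3)\le k^{j+5}\le t^D,$$
and the rest of the proof is unchanged. ∎

We make no claim for the other relaxations of highway dimension studied in [8] and [10].
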